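\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\Aut{{\rm Aut}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Spec{{\rm Spec\,}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\kras{\mathbf{K}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title[From the affine line to algebraic groups]
{From the affine line to algebraic groups: function theory over the Krasner hyperfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to affine algebraic groups the theory of functions on $\Spec\kras$ developed by Connes and Consani for the affine line, where $\kras$ is the Krasner hyperfield. We compute the products with the generic point, and we classify over an arbitrary field the groups $G$ for which $G(\kras)$ is a hypergroup. This answers a question of Jun. Then we classify the connected groups for which the hyperoperation is associative. It is associative in dimension one and never in dimension at least three, hence for no non-trivial semisimple Chevalley group. In dimension two it is associative exactly when the field is separably closed, or when all geometric points of $G$ are torsion and $G$ has no action on the projective plane with dense orbits on points and on lines.
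\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The points of an algebraic group with values in a field form a group, but the topological space underlying the group scheme inherits no composition law. Two closed points of the affine line over $\Q$, for instance, are two Galois orbits, and their sum is usually a union of several orbits. The hyperstructures of M.~Krasner (\cf\cite{Krasner}) are well suited to this situation. Let $\kras=\{0,1\}$ be the hyperfield in which $1+1=\{0,1\}$. The homomorphisms from a ring $A$ to $\kras$ correspond to the prime ideals of $A$. Thus the space underlying an affine group scheme $G=\Spec A$ over a field $k$ is the set $G(\kras)$ of functions on $\Spec\kras$ with values in $G$. In their search for an absolute arithmetic, A.~Connes and C.~Consani (\cite{CC}, Definition 6.1) used the coproduct $\Delta:A\to A\otimes_kA$ to multiply such functions: $\varphi\in\varphi_1\star\varphi_2$ means that
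\begin{equation}\label{star}
\varphi(f)\in\sum\varphi_1(f_{(1)})\,\varphi_2(f_{(2)})\quad\text{whenever}\quad \Delta f=\sum f_{(1)}\otimes f_{(2)} .
\end{equation}

Theorems 7.1, 7.2, 7.7 and 7.13 of \cite{CC} determine this hyperoperation for the additive and the multiplicative laws over the prime fields. Over $\F_p$ one finds a hypergroup of Galois orbits. Over $\Q$ the generic point destroys reversibility, but associativity survives. Connes and Consani expected a similar development for Chevalley groups. For an arbitrary affine algebraic group, J.~Jun \cite{Jun1} obtained an identity, canonical inverses and weak associativity, \ie the two bracketings of a triple product intersect. In the introduction of \cite{Jun2} he asked whether $G(\kras)$ is a hypergroup. To our knowledge this question, and associativity itself, had not been decided beyond these cases.

In section \ref{functions} we give a geometric form to \eqref{star} and compare it with the hypergroup $G(\Omega)/\Aut(\Omega/k)$, where $\Omega$ is a universal domain. Theorem \ref{generic} computes the product of any point with the generic point of any connected group. It contains the formulas of \cite{CC} for the generic point, and it applies to Chevalley groups.

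In section \ref{hyper} we answer Jun's question for affine algebraic groups. Call $G$ {\em tame} if $k$ is separably closed or $G^0(\bar k)$ is a torsion group. Theorem \ref{hypergroup} states that $G(\kras)$ is a hypergroup if and only if $G$ is tame and $\dim G\le1$.

Sections \ref{assoc} and \ref{two} contain the proof of the main result, Theorem \ref{main}. For a connected group over any field, it asserts that $\star$ is associative exactly in the following cases:\vspace{.05in}

$-$~$\dim G\le 1$.\vspace{.05in}

$-$~$\dim G=2$ and $k$ is separably closed.\vspace{.05in}

$-$~$\dim G=2$, the group $G(\bar k)$ is torsion, and $G_{\rm red}$ has no action on the projective plane, over the perfect closure of $k$, with dense orbits on points and on lines.\vspace{.05in}

The plane in the last case is constructed from a function which factors as $f(xy)=a(x)b(y)$ on a product of two curves. Commutative groups acting on a plane in this way are familiar from the theory of Sidon sets (\cf\cite{EM}, \cite{FFK}).

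In section \ref{integers} we return to group schemes over $\Z$. Associativity fails in every fiber of every Chevalley group of dimension greater than one, so that this part of the theory of \cite{CC} does not extend. For the additive group $\Spec\Z[X,Y]$ it holds in the fiber over the prime $2$, and in no other fiber. Disconnected groups are covered as well, except for one family in dimension two and positive characteristic, which we leave open (Remark \ref{open}).

\section{Functions on $\Spec(\kras)$ with values in a group}\label{functions}

In this section we describe the hyperoperation geometrically and compute its first cases. Throughout the paper $G=\Spec A$ is an affine group scheme of finite type over $k$, with identity $e$, and $\Gamma=\Aut(\bar k/k)$. Standard facts on algebraic groups are taken from \cite{Borel}.

\subsection{Prime sets and pure functions}

We identify a prime ideal of $A$ with its zero set in $G(\bar k)$. The elements of $G(\kras)$ thus become the {\em prime sets}: the non-empty closed $\Gamma$-stable sets whose irreducible components are permuted transitively by $\Gamma$. We denote the components of $X$ by $X_i$, and the prime set having $X_1$ as a component by $\Gamma X_1$. A {\em curve} is a closed set of pure dimension one. We write $XY$ for the set of products $xy$ with $x\in X$, $y\in Y$.

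\begin{defn}
Let $X,Y$ be closed subsets of $G(\bar k)$. A function $f\in A\otimes\bar k$ is pure for $(X,Y)$ if
$$
f(xy)=a(x)b(y)\qquad \forall x\in X,\ y\in Y,
$$
where $a,b$ are regular functions which vanish identically on no component of $X$, $Y$ respectively.
\end{defn}

Equivalently, $f(xy)$ vanishes identically on no $X_i\times Y_j$ and $f(xy)f(x'y')=f(xy')f(x'y)$. Hence it suffices to check the factorization on dense subsets of $X$ and $Y$.

\begin{prop}\label{criterion}
Let $V,X,Y$ be prime sets. Then $V\in X\star Y$ if and only if $V\subset\overline{XY}$ and no function which is pure for $(X,Y)$ vanishes on a component of $V$. It suffices to test the pure functions for which $f,a,b$ are defined over $k$.
\end{prop}

\proof Let $\mathfrak p,\mathfrak q$ be the ideals of $X,Y$ and let $\bar\Delta f$ be the image of $\Delta f$ in $A/\mathfrak p\otimes_kA/\mathfrak q$. In $\kras$, a sum with at least two non-zero terms is all of $\kras$. So \eqref{star} imposes only two conditions: every $f\in A$ with $\bar\Delta f=0$ vanishes on $V$, and no $f\in A$ with $\bar\Delta f=a\otimes b\neq0$ does. The first one says that $V\subset\overline{XY}$. The functions occurring in the second one are pure.

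Conversely, let $f$ be pure. Lift $a,b$ to $G$ and let $k'/k$ be a finite normal extension over which $f,a,b$ are defined. Put $Nu=\prod_{\sigma\in\Aut(k'/k)}(\sigma u)^q$, where $q=1$ in characteristic zero and $q$ is a large power of $p$ in characteristic $p$. Then $Nf,Na,Nb\in A$, with $Na\notin\mathfrak p$ and $Nb\notin\mathfrak q$. The element $\bar\Delta Nf-Na\otimes Nb$ vanishes at all geometric points, so it is nilpotent. It is therefore zero in characteristic zero, and it becomes zero in characteristic $p$ after enlarging $q$. Finally, $Nf$ vanishes on $V$ if $f$ vanishes on a component of $V$.
\endproof

This criterion involves only $G(\bar k)$, its regular functions and the action of $\Gamma$. We therefore replace $k$ by its perfect closure and $G$ by $G_{\rm red}$: {\em from now on $k$ is perfect and $G$ is smooth.} We write $G$ for $G(\bar k)$. A $k$-subgroup is a closed $\Gamma$-stable subgroup.

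The criterion also shows that the product of two prime sets contained in a $k$-subgroup may be computed in that subgroup, and that $(X\star Y)^{-1}=Y^{-1}\star X^{-1}$ (\cf\cite{Jun1}). Each statement below thus has a mirror image, which we use freely. For $g\in G(k)$ one has
\begin{equation}\label{transl}
g\star X=\{gX\},\qquad gX\star Y=g(X\star Y),\qquad Xg\star Y=X\star gY .
\end{equation}

\subsection{The hypergroup of orbits}\label{orbits}

Let $\Omega\supset\bar k$ be algebraically closed of infinite transcendence degree. A {\em generic point} of $X$ is an element of $G(\Omega)$ which is generic over $\bar k$ on some $X_i$. When we speak of several generic points, we do not assume them independent. The generic points of a prime set form one orbit of $\Aut(\Omega/k)$, so that $G(\kras)=G(\Omega)/\Aut(\Omega/k)$. We put
$$
X\circ Y=\{\text{orbit of }xy\mid x,y\text{ generic points of }X,Y\}.
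$$
This is the construction of \cite{CC}, Lemma 4.1, and the analogue of the product of \cite{Berkovich}, \S 5.1. Like the orbits of any group of automorphisms, $(G(\kras),\circ)$ is a hypergroup: it is associative with identity $e$, one has $e\in X\circ Y$ exactly when $Y=X^{-1}$, and it is {\em reversible}, \ie $V\in X\circ Y$ implies $X\in V\circ Y^{-1}$ and $Y\in X^{-1}\circ V$. A pure function does not vanish at a product of generic points, so
$$
X\circ Y\subset X\star Y .
$$
Equality holds when $X$ and $Y$ are finite, since both sides then consist of all prime subsets of $XY$.

We shall use two further remarks. First, independent generic points show that $\Gamma\overline{X_iY_j}\in X\circ Y$. Second, suppose that $X_i=xH$ and $Y_j=Hy$ for a connected subgroup $H$. Then
\begin{equation}\label{absorb}
\text{every }v\in xH(\Omega)y\text{ is a product of generic points of }X_i\text{ and }Y_j .
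\end{equation}
Indeed, $v=x'\cdot x'^{-1}v$ with $x'$ generic on $X_i$ over $\bar k(v)$.

\subsection{Hyperoperations with the generic point}

For a prime set $Z$, let $R_Z$ and $L_Z$ be the closed subgroups generated by $Z^{-1}Z$ and by $ZZ^{-1}$. They are $k$-subgroups, and $Z\subset zR_Z=L_Zz$ for all $z\in Z$. If $G$ is connected, the generic point of the scheme is the prime set $G$ itself.

\begin{thm}\label{generic}
Let $G$ be connected. For every prime set $Z$ one has
$$
G\star Z=\{V\mid \overline{VR_Z}=G\},\qquad Z\star G=\{V\mid\overline{L_ZV}=G\}.
$$
\end{thm}

\proof Let $f(gz)=a(g)b(z)$ be pure for $(G,Z)$. If $b(z)b(z')\neq0$, right translation by $z^{-1}z'$ multiplies $f$ by $b(z')/b(z)$. The stabilizer of the line $\bar kf$ is a closed subgroup, so it contains $R_Z$. The zero set of $f$ is thus a proper closed set stable under $R_Z$, and it cannot contain $V$ if $VR_Z$ is dense. This gives one inclusion. The other one follows from Lemma \ref{coset} below.
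\endproof

\begin{lem}\label{coset}
Let $G$ be arbitrary, let $R\supset R_Z$ be a $k$-subgroup and let $V\in X\star Z$. Then $\overline{VR}=\overline{XZR}$. If $R_Z$ is finite, then $X\star Z=X\circ Z=\{\Gamma(X_iz)\}_{i,\,z\in Z}$.
\end{lem}

\proof Fix $z\in Z$, so that $XZR=XzR$. Suppose that the inclusion $\overline{VR}\subset\overline{XzR}$ is strict. Since $\overline{VR}$ is stable under $R$ and $\Gamma$, it then contains no $X_iz$. By Chevalley's theorem, $R$ is the stabilizer of a line $\bar k\xi$ in some representation of $G$. The map $q(g)=[g\xi]$ is open onto the orbit of $[\xi]$, so the closure of $q(V)$ contains no $q(X_iz)$. Choose a homogeneous polynomial $F$ which vanishes on $q(V)$ and on no $q(X_iz)$. The function $f(g)=F(g\xi)$ satisfies $f(xz')=f(xz)\chi(z^{-1}z')$ for $z'\in Z$, where $\chi$ is a character of $R$. So $f$ is pure and vanishes on $V$, a contradiction.

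If $R_Z$ is finite, we get $V\subset XZ$ and $\dim V=\dim X$, whence the last assertion.
\endproof

\begin{rem}{\rm
Take $k=\Q$ and $Z=\Gamma\alpha$. In $\G_a$ the group $R_Z$ is trivial if $\alpha\in\Q$, and is $\G_a$ otherwise. In $\G_m$ it is finite if some power $\alpha^n$, $n>0$, is rational, and is $\G_m$ otherwise. Over $\F_p$ it is always finite. This gives back Theorems 7.2 and 7.7 of \cite{CC}, and explains why the fibers over the primes behave differently.}
\end{rem}

\subsection{The product of a curve and a closed point}

Pure functions will often be constructed by means of the following observation.

\begin{lem}\label{glue}
Let $D_1,\dots,D_n\subset G$ be closed sets, and let $\phi_i$ be a regular function on $D_i$ vanishing on $D_i\cap D_j$ for all $j\ne i$. For $N$ large there is a regular function on $G$ whose restriction to each $D_i$ is $\phi_i^N$.
\end{lem}

\proof By the Nullstellensatz, $\phi_i^N$ extends to a function vanishing on $\bigcup_{j\neq i}D_j$. One adds these extensions.
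\endproof

Let $X$ be a prime curve and $Z$ a finite prime set. The {\em graph of $(X,Z)$} is the bipartite graph whose vertices are the components of $X$ on one side and those of $XZ$ on the other. It has one edge from $X_i$ to $X_iz$ for each pair $(X_i,z)$, and this edge carries the isomorphism $x\mapsto xz$. The closed paths at $X_i$ define a finitely generated group $\Lambda_i$ of right translations preserving $X_i$.

\begin{lem}\label{graph}
If the groups $\Lambda_i$ are finite, for instance if the graph has no cycle, then $X\star Z=X\circ Z$, and this set consists of curves.
\end{lem}

\proof The prime curves in $XZ$ belong to $X\circ Z$. So it suffices to find a pure function vanishing at a given $v\in XZ$. Let $B$ be the finite set formed by $v$ and the points lying on two components of $XZ$. In each connected component of the graph choose a vertex $X_i$, and transport the points of $B$ to $X_i$ along all paths. This gives a finite set. Choose a non-zero regular function on $X_i$ vanishing on it, and replace it by the product of its translates under $\Lambda_i$. It can then be transported unambiguously to all vertices of that component. By Lemma \ref{glue}, a power of the functions so obtained on the components of $XZ$ comes from a function $f$ on $G$. This function is pure, with $b=1$, and $f(v)=0$.
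\endproof

\section{The hypergroup property}\label{hyper}

In this section we determine when $\star$ is a hypergroup law. Recall that $G$ is {\em tame} if $k$ is separably closed or $G^0$ is a torsion group. For $\dim G>0$, the second condition means that $k$ has characteristic $p>0$, and that $G^0$ is unipotent or $k$ is algebraic over $\F_p$.

\begin{thm}\label{hypergroup}
The following conditions are equivalent.\vspace{.05in}

$(1)$~The hyperoperations $\star$ and $\circ$ coincide.\vspace{.05in}

$(2)$~$\star$ is reversible.\vspace{.05in}

$(3)$~For each $X$ there is only one $Y$ with $e\in (X\star Y)\cap(Y\star X)$.\vspace{.05in}

$(4)$~$G$ is tame and $\dim G\le1$.\vspace{.05in}

\noindent In particular $(4)$ is necessary and sufficient for $G(\kras)$ to be a hypergroup, in the sense of either \cite{Jun1} or \cite{Jun2}.
\end{thm}

\proof Condition (1) implies (2) and (3). Assume (4). A prime set is then finite or a union of components of $G$. The equality $X\star Y=X\circ Y$ is known for two finite sets, and follows from \eqref{absorb} for two curves. For a curve and a finite set it follows from Lemma \ref{graph}. Indeed, if $k=\bar k$ the graph is a single edge, and otherwise $\Lambda_i$ is a finitely generated subgroup of the commutative torsion group $G^0$. Thus (1) holds.

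Assume that (4) fails. By Lemmas \ref{curve} and \ref{infinite} below, there is a prime set $Z\subsetneq G^0$ with $R_Z=L_Z=G^0$. By Theorem \ref{generic}, $e$ lies in $G^0\star Z$, in $Z\star G^0$ and in $G^0\star G^0$, so (3) fails. Since $G^0\notin e\star Z^{-1}$, (2) fails too.
\endproof

\begin{lem}\label{curve}
A connected group of dimension $n\geq2$ contains an irreducible curve through $e$ which lies in no proper closed subgroup.
\end{lem}

\proof Choose \'etale coordinates centered at $e$ and pull back the curve $t\mapsto(t^n,t^{n+1},\dots,t^{2n-1})$. The completed local ring of the pull-back at $e$ is a domain of embedding dimension $n$. So only one component passes through $e$, and its Zariski tangent space there is that of $G$. A closed subgroup containing it is smooth, hence of dimension $n$.
\endproof

\begin{lem}\label{infinite}
Let $H$ be a connected $k$-group of dimension one which is not torsion, and let $k'\neq k$ be a finite extension. There exist $w\in H(k')$ and $\sigma\in\Gamma$ such that $\sigma(w)w^{-1}$ has infinite order.
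\end{lem}

\proof Choose $t\in k'$ and $\sigma$ with $\sigma t\neq t$. If $H=\G_a$, the characteristic is zero and $w=t$ works. Otherwise $H$ is a torus and $k$ has an infinite finitely generated subfield $k_0$. As a rational curve with a rational point, $H$ is an open subset of $\P^1_k$, and an isomorphism $H\to\G_m$ over $\bar k$ is a homography $\psi$. A non-zero translation of $\P^1$ cannot fix both the zero and the pole of $\psi$. So the function $c\mapsto\psi(\sigma t+c)/\psi(t+c)$ is not constant. On $k_0$ it takes infinitely many values, which lie in one finitely generated field. Such a field contains only finitely many roots of unity, so $w=t+c$ works for some $c\in k_0$.
\endproof

\section{Associativity}\label{assoc}

In this section we state the main theorem, and we prove it except for the tame groups of dimension two.

\begin{defn}
A connected group $G$ of dimension two is planar if there is a homomorphism $G\to\PGL_3$, defined over $k$, through which $G$ has a dense orbit on the points of $\P^2$ and a dense orbit on its lines.
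\end{defn}

\begin{thm}\label{main}
The associativity of the hyperoperation $\star$ on $G(\kras)$ is determined as follows.\vspace{.05in}

$\bullet$~If $\dim G\le1$, it holds if and only if $G$ is tame or $\Gamma$ stabilizes every connected component of $G$.\vspace{.05in}

$\bullet$~If $\dim G=2$ and $G$ is connected, it holds if and only if $k$ is separably closed, or $G$ is torsion and not planar.\vspace{.05in}

$\bullet$~If $\dim G\geq3$, it fails.
\end{thm}

\proof The first statement follows from Theorem \ref{hypergroup} and Proposition \ref{dimone}. The second one follows from Propositions \ref{dimtwo} and \ref{simple1} when $G$ is not tame, and from Theorem \ref{tametwo} when it is.

For the third one we may assume that $G$ is connected. Call a torus {\em simple} if it has no non-trivial proper $k$-subtorus. Simple tori are treated in Propositions \ref{simple1} and \ref{simple2}. Any other $G$ has a connected $k$-subgroup of positive dimension and of codimension at least two. One takes a copy of $\G_a$ if the unipotent radical is non-trivial, a maximal $k$-torus if $G$ is reductive and not a torus, and the smaller of two complementary $k$-subtori if $G$ is a torus. Proposition \ref{subgroup} then applies.
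\endproof

\subsection{Groups of dimension one}

\begin{prop}\label{dimone}
Let $G$ be of dimension one and not tame. Then $\star$ is associative if and only if $\Gamma$ stabilizes every component of $G$.
\end{prop}

\proof Assume that $\Gamma$ stabilizes the components, so that each prime set lies in one of them. The group $G^0$ is commutative and divisible. Modulo its torsion subgroup, each component becomes an affine space over $\Q$, and $\Gamma$ and the translations induce affine maps. Call a prime set $Z$ {\em small} if $R_Z$ is finite. This means that $Z=\Gamma z$, with the class of $z$ fixed by $\Gamma$.

Let $C$ be a component. If $Z$ is small, then $C\star Z=\{CZ\}$ by Lemma \ref{coset}. Otherwise $R_Z=G^0$. As in the proof of Theorem \ref{generic}, a pure function then has no zero on $CZ$, and $C\star Z$ consists of all prime subsets of $CZ$. The same holds for $Z\star C$.

Next, all members of $Y\star Z$ are small if and only if $Y$ and $Z$ are small. Sufficiency is clear. For necessity, note that $Y$ and $Z$ must be finite, and fix $y\in Y$. The classes of the $yz$, $z\in Z$, are fixed by $\Gamma$, and so is their barycenter $y\bar z$. The barycenter $\bar z$ of $Z$ is fixed too. Hence the class of $y$ is fixed, and then so is that of each $z$.

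Consider now a triple $X,Y,Z$ one of whose members is a component. By the above, either bracketing gives $\{XYZ\}$ if the two other members are small, and all prime subsets of $XYZ$ otherwise. For three finite sets both bracketings give $X\circ Y\circ Z$. So $\star$ is associative.

Conversely, let $C$ be a component whose field of definition $k'$ is not $k$. Choose $w\in G^0(k')$ as in Lemma \ref{infinite}. There is a finite $k$-subgroup $F$ meeting every component (\cite{Brion}, Theorem 1.1). Take $u\in F\cap C$, and put $Y=\Gamma(wu)$ and $Z=\Gamma u^{-1}$. If $y,y'\in Y$ lie in the same component, then $y'y^{-1}\in F\cap G^0$. By Lemma \ref{graph}, $G^0\star Y$ consists of curves. Since $R_Z\subset F$, so does $(G^0\star Y)\star Z$. On the other hand $\Gamma w\in Y\circ Z$, and $e\in G^0\star\Gamma w$ by Theorem \ref{generic}.
\endproof

\subsection{The obstruction coming from a subgroup}

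Let $G$ be connected, let $H$ be a connected $k$-subgroup of positive dimension, and let $\pi:G\to H\backslash G$ be the projection. Let $Y,Z,V$ be prime sets with $HV=V$. Then
\begin{equation}\label{miss}
V\cap\overline{YZ}=\emptyset\ \Longrightarrow\ V\notin H\star(Y\star Z).
\end{equation}
Indeed, $V\in H\star U$ forces $U\subset V$ by Lemma \ref{coset}, whereas $U\in Y\star Z$ forces $U\subset\overline{YZ}$. The next lemma allows us to remove finitely many fibers of $\pi$ from $Y$ without changing $\overline{HY}$.

\begin{lem}\label{avoid}
Let $X=HX$ be a prime set with $\dim\pi(X)=1$, and let $B\subset\pi(X)$ be finite. There is a prime set $Y\subset X$ such that $X\in H\circ Y$ and $\pi(Y)\cap B=\emptyset$.
\end{lem}

\proof We may assume that $B$ is $\Gamma$-stable. Since $G$ is affine, there is a regular function $\phi$ which vanishes on $\pi^{-1}(B)$ and is not constant on some fiber of $\pi$ in $X_1$. The map $(\pi,\phi):X_1\to\pi(X_1)\times\A^1$ is then dominant. So for some $c\neq0$, a component $Y_1$ of $X_1\cap\{\phi=c\}$ dominates $\pi(X_1)$. Then $\overline{HY_1}=X_1$, and $Y=\Gamma Y_1$ has the required properties.
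\endproof

\begin{prop}\label{subgroup}
If $H$ has codimension at least two, then $\star$ is not associative.
\end{prop}

\proof Let $C_1$ be a curve as in Lemma \ref{curve}. Put $C=\Gamma C_1$, $Q=\overline{\pi(C)}$, $Q_1=\overline{\pi(C_1)}$ and $X=\pi^{-1}(Q)$. Consider the map
$$
\kappa:Q\times C\to H\backslash G,\qquad \kappa(\xi,c)=\xi c^{-1}.
$$
The image of $Q_1\times C_1$ has dimension two. Otherwise the curve $Q_1$ would be stable under $C_1$, hence under $G$, which acts transitively on $H\backslash G$. So $\kappa$ has a finite fiber at the generic point of this image. A morphism of varieties with a finite fiber at the generic point of a component of the target is finite over a neighborhood of that point (\cite{Stacks}, Tag 02NW). Hence there are an open set $O\subset H\backslash G$ over which $\kappa$ is finite, and $c_1,c_2\in C_1$, such that $g=c_1c_2^{-1}$ lies over $O$. Put $V=\Gamma(Hg)$.

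We claim that $V\in X\star C^{-1}$. Let $f(xc^{-1})=a(x)b(c)$ be pure. Then
$$
f(h)=a(hc)\,b(c)\qquad\forall h\in H,\ c\in C .
$$
Since $HC$ is dense in $X$, there is $h\in H$ with $f(h)\neq0$. Then $a(hc)\ne0$ and $b(c)\neq0$ for every $c\in C$. So $f(hg)=a(hc_1)b(c_2)\neq0$, which proves the claim.

Let $B$ be the projection to $Q$ of the finite set $\kappa^{-1}(\pi(g))$, and let $Y$ be given by Lemma \ref{avoid}. By the claim, $V\in(H\star Y)\star C^{-1}$. By the choice of $B$, the set $YC^{-1}$ does not meet $Hg$. The map $X\times C\to G$, $(x,c)\mapsto xc^{-1}$, is the base change of $\kappa$ by $\pi$, so it is closed over $\pi^{-1}(O)$. Therefore $\overline{YC^{-1}}$ does not meet $Hg$ either. Being $\Gamma$-stable it is disjoint from $V$, and \eqref{miss} gives $V\notin H\star(Y\star C^{-1})$.
\endproof

\begin{prop}\label{dimtwo}
Let $G$ be connected of dimension two, not tame, and not a simple torus. Then $\star$ is not associative.
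\end{prop}

\proof The group $G$ is solvable, and it has a normal connected $k$-subgroup $H$ of dimension one such that $G/H$ is not torsion. If the unipotent radical has dimension one, it is such a subgroup. Otherwise $G$ is a non-simple torus, or $\G_a^2$ in characteristic zero, and any connected $k$-subgroup of dimension one will do. By Lemma \ref{infinite} there is a finite prime set $Z$ with $\pi(R_Z)=G/H$. Then $H\in G\star Z$ by Theorem \ref{generic}. Apply Lemma \ref{avoid} with $X=G$ and $B=\pi(Z)^{-1}$. Then $H\in(H\star Y)\star Z$, while the closed set $YZ$ does not meet $H$. We conclude by \eqref{miss}.
\endproof

For example, in $\G_a^2$ over $\Q$ with coordinates $(u,v)$, one may take $H=\{u=0\}$, $Y=\{(u^2-2)v=1\}$ and $Z=\{(\pm\sqrt2,0)\}$.

\subsection{Simple tori}

In a simple torus we use Galois orbits of subtori in place of $k$-subgroups.

\begin{prop}\label{simple1}
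Let $T$ be a simple torus of dimension at least two, over a field $k$ which is not algebraic over a finite field. Then $\star$ is not associative on $T(\kras)$.
\end{prop}

\proof Let $k_1$ be the splitting field of $T$. It is not algebraically closed, since otherwise $|\Gamma|\le2$ by the Artin--Schreier theorem and $T$ would not be simple. Let $H$ be a subtorus of dimension one over $k_1$. By Lemma \ref{infinite} there are $w\in H$ and $\sigma$ fixing $k_1$ such that $\sigma(w)/w\in H$ has infinite order. Put $X=\Gamma H$. The zeros on $H$ of a function which is pure for $(X,\Gamma w)$ form a finite set stable under $\sigma(w)/w$, so there are none. Hence $e\in X\star\Gamma w$.

Let $k'\supset k_1$ be a finite Galois extension of $k$ with $w\in T(k')$, and let $\rho,\rho',\tau,\tau'$ run over its Galois group. The Weil restriction of the split torus $T_{k'}$ is open in an affine space over the infinite field $k$. So the tuples $(\rho y)_\rho$, for $y\in T(k')$, are dense in a power of $T$. We may therefore choose $y\in T(k')$ such that, with $z=w/y$,
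\begin{equation}\label{gen}
\frac{\rho(y)\,\tau(z)}{\rho'(y)\,\tau'(z)}\notin X\quad\text{unless}\quad(\rho,\tau)=(\rho',\tau')\ \text{ or }\ (\rho,\rho')=(\tau,\tau').
\end{equation}
Indeed, outside these two cases the quotient is a constant times a non-trivial monomial in the conjugates of $y$, and $X\neq T$. Put $Y=\Gamma y$ and $Z=\Gamma z$. Since $\Gamma w\in Y\circ Z$, we have $e\in X\star(Y\star Z)$.

By \eqref{gen} with $\tau=\tau'$, the cosets $X_i\,\rho(y)$ are pairwise distinct, so the graph of $(X,Y)$ has no cycle. By Lemma \ref{graph}, each $U\in X\star Y$ is a curve $\Gamma(X_iy)$, with distinct components $U_\rho=\rho(X_iy)$. In the graph of $(U,Z)$ the vertices $U_\rho\,\tau(z)$ with $\rho\neq\tau$ are leaves, again by \eqref{gen}. Once they are deleted, each $U_\rho$ is a leaf. So this graph has no cycle either. Thus $(X\star Y)\star Z$ consists of curves, and it does not contain $e$.
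\endproof

\begin{prop}\label{simple2}
Let $T$ be a simple torus of dimension at least three, over a field $k$ algebraic over $\F_p$. Then $\star$ is not associative on $T(\kras)$.
\end{prop}

\proof The group $\Gamma$ acts on the lattice $N$ of cocharacters through a cyclic group $\langle\theta\rangle$, of order $n$ say, and $N\otimes\Q$ is a line over the cyclotomic field $\Q[\theta]$. In particular $\dim T$ is even, so $\dim T\geq4$. Fix $\nu\in N\setminus\{0\}$. For an integer $m\geq2$ put $\lambda=(m+\theta)\nu$ and $\mu=(m-\theta)\nu$, so that
\begin{equation}\label{relation}
m\lambda-m\mu=\theta\lambda+\theta\mu .
\end{equation}
The expansion $\frac{m+\theta}{m-\theta}=1+2\sum_{r\geq1}\theta^rm^{-r}$ shows that a non-zero linear form on $\Q[\theta]$, evaluated at this element, is a non-zero rational function of $m$. So we may choose $m$ with
\begin{equation}\label{indep}
\lambda\notin\Q\,\theta^i\mu+\Q\,\theta^j\mu\qquad\forall i,j .
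\end{equation}
Let $H,H'$ be the images of $\lambda,\mu$, and put $U=\Gamma H$ and $Z=\Gamma H'$.

We first show that $e\in U\star Z$. Let $f(uz)=a(u)b(z)$ be pure, with $f,a,b$ defined over $k$. Let $\alpha,\beta$ be the numbers of zeros in $\G_m$, with multiplicities, of $a\circ\lambda$ and $b\circ\mu$. By conjugation, these are also the numbers of zeros of $a\circ\theta\lambda$ and $b\circ\theta\mu$. Restricting $f$ to the cocharacter \eqref{relation}, we get $m(\alpha+\beta)=\alpha+\beta$. So $\alpha=\beta=0$ and $f(e)\neq0$.

Let $\mathcal S$ be the finite $\Gamma$-stable family of proper subtori generated by conjugates of $H$ and $H'$. Next, we find $y\in T$ such that for all $\sigma\in\Gamma$
\begin{equation}\label{apart}
\sigma(yH)\neq yH\ \Longrightarrow\ \sigma(y)/y\text{ lies in no member of }\mathcal S .
\end{equation}
Choose non-trivial characters $\chi_1,\dots,\chi_s$ such that each member of $\mathcal S$ is killed by one of them. Let $\ell$ be a large prime which splits completely in the splitting field of $x^{sn}-p$ over $\Q$. The order of $p$ modulo $\ell$ is then at most $(\ell-1)/sn$. An element $\sigma$ acts on $T[\ell]\simeq N/\ell N$ by $c\,\theta^i$, where $c$ is a power of $p$. Consider the linear forms $\chi_r\circ(c\,\theta^i-1)$ on $N/\ell N$. There are fewer than $\ell$ of them. If $\theta^i\neq\pm1$, the characters $\chi_r$ and $\chi_r\circ\theta^i$ are linearly independent over $\Q$, hence modulo $\ell$, and the form is non-zero. If $\theta^i=\pm1$, the form is zero only when $\sigma$ fixes $T[\ell]$, and then $\sigma(yH)=yH$ for all $y\in T[\ell]$. Fewer than $\ell$ hyperplanes cannot cover $N/\ell N$, so some $y\in T[\ell]$ satisfies \eqref{apart}.

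Put $Y=\Gamma(yH)$ and $W=\Gamma y^{-1}$. Since $U\in W\circ Y$, we have $e\in(W\star Y)\star Z$. The group $T$ is torsion, so $L_W$ is finite and $W\star V=W\circ V$ for all $V$. To prove that $e\notin W\star(Y\star Z)$, it thus suffices to find a function which is pure for $(Y,Z)$ and vanishes at $y$.

Write $Y_i=y_iH_i$, with $(y_i,H_i)$ conjugate to $(y,H)$. By \eqref{indep} the sets $D_{ij}=Y_iZ_j$ are surfaces, and for $j\neq j'$ the intersection $D_{ij}\cap D_{ij'}$ is a finite union of cosets of $H_i$. Let $i\neq i'$. If $H_iZ_jH_{i'}Z_{j'}\neq T$, then $D_{ij}\cap D_{i'j'}$ is empty by \eqref{apart}. Otherwise $\dim T=4$ and this intersection is finite. Let $t_j:Z_j\to\G_m$ be an isomorphism of groups. For $M$ sufficiently divisible, the formula
$$
\phi_{ij}(y'z)=t_j(z)^M-1\qquad(y'\in Y_i,\ z\in Z_j)
$$
defines a regular function on $D_{ij}$ which vanishes on all these intersections, and at $y_i$. Lemma \ref{glue} now gives the required pure function.
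\endproof

\section{Tame groups of dimension two}\label{two}

In this section $G$ is connected and tame, of dimension two. Suppose that $G$ is torsion and nilpotent. Then its finitely generated subgroups are finite, and its connected subgroups of dimension one are central. A prime set $X$ of positive dimension is therefore of one of two kinds:\vspace{.05in}

$\bullet$~$X$ is {\em flat}: its components are cosets of one connected subgroup $H$ of dimension one. Then $H=L_X^0=R_X^0$.\vspace{.05in}

$\bullet$~$X$ is {\em wide}: $L_X=R_X=G$.

\begin{thm}\label{tametwo}
The hyperoperation $\star$ is associative if and only if $k=\bar k$ or $G$ is not planar.
\end{thm}

\proof If $k=\bar k$, associativity follows from \eqref{transl} for triples containing a closed point, and from Lemma \ref{positive} for the others. Assume now that $k\neq\bar k$, so that $G$ is torsion.

Suppose that $G$ is not nilpotent. Then $G=\G_a\rtimes T$, where the $k$-torus $T$ acts through a non-trivial character $\chi$ defined over $k$. The action $(u,v)\mapsto(\chi(t)u+b,\chi(t)^2v)$ of $(b,t)\in G$ on the affine plane shows that $G$ is planar. Let $W=\Gamma w$, with $w\in\G_a$ not rational. The prime set $U=WT$ lies in $W\circ T$, and $L_U=G$ because $L_U$ contains two distinct conjugates of $T$. By Theorem \ref{generic}, $e\in(W\star T)\star G$. By the same theorem $T\star G$ contains no finite set, and by Lemma \ref{coset} neither does $W\star(T\star G)$. So $\star$ is not associative.

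Suppose that $G$ is nilpotent. If $G$ is planar, Proposition \ref{planarfail} shows that $\star$ is not associative. Let $G$ be non-planar. By Lemma \ref{positive} we need only consider triples containing a finite set $W$. By Lemma \ref{coset}, the products with $W$ agree with $\circ$, and they preserve the properties of being finite, flat or wide. If the two other members of the triple are wide, both bracketings are all of $G(\kras)$ by Proposition \ref{plane}. Otherwise each product which occurs has a finite or a flat factor. It then agrees with $\circ$ by Lemmas \ref{coset} and \ref{flat}, and $\circ$ is associative.
\endproof

\subsection{Triples of positive dimension}

Let $X,Y$ be prime sets of positive dimension such that $XY$ is not dense. Then $X_iy$ is independent of $y\in Y_j$. So $X_i=x_iH$ and $Y_j=Hy_j$, where $H$ is the identity component of the right stabilizer of $X_i$. This group is determined by $X_i$ and also by $Y_j$, so it depends on neither $i$ nor $j$, and it is $\Gamma$-stable.

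\begin{lem}\label{positive}
Assume that $k=\bar k$, or that $G$ is torsion and nilpotent. Then $(X\star Y)\star Z=X\star(Y\star Z)$ for all prime sets of positive dimension.
\end{lem}

\proof Suppose first that $XY$ is not dense, and let $H$ be as above. If $k=\bar k$, we may assume by \eqref{transl} that $X=Y=H$. In both cases the closed subgroup $L$ generated by $X$ and $Y$ then satisfies $L^0=H$. Let $V$ belong to one of the two bracketings. Lemma \ref{coset} gives $\overline{LV}=\overline{LZ}$. Moreover $V_1\subset x_iy_j\overline{HZ_l}$ for some $i,j,l$. Comparing dimensions, we get $\overline{HV_1}=x_iy_j\overline{HZ_l}$. So a generic point of $V_1$ has the form $uz$, with $z$ generic on $Z_l$ and $u\in x_iH(\Omega)y_j$. By \eqref{absorb}, $V\in X\circ Y\circ Z$. Hence both bracketings are equal to $X\circ Y\circ Z$. The case where $YZ$ is not dense is symmetric.

Suppose now that $XY$ and $YZ$ are dense, and put $L=L_X$, $R=R_Z$. By symmetry it suffices to show that
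$$
X\star(Y\star Z)=\{V\mid\overline{LVR}=G\}.
$$
The inclusion $\subset$ follows from two applications of Lemma \ref{coset}. Conversely, let $LVR$ be dense. If $LV$ is dense, then $V\in X\star G$ by Theorem \ref{generic}, and $G\in Y\circ Z$. Otherwise $H=L^0$ has dimension one, $X_1=Hx$, and $V_1\subset Hg$ for some $x,g$. Put $U=\Gamma(x^{-1}Hg)$. By \eqref{absorb} we have $V\in X\circ U$, so it remains to prove that $U\in Y\star Z$.

Some $xY_j$ dominates the curve $H\backslash G$, because $XY\subset LxY$ is dense. Some $gZ_l^{-1}$ dominates it too. Indeed, otherwise all $Z_l$ would be left cosets of $g^{-1}Hg$, this group would be $R^0$, and $LVR$ would have dimension one. Hence there are generic points $y$ of $Y_j$ and $z$ of $Z_l$ with $Hxy=Hgz^{-1}$, \ie $yz\in x^{-1}H(\Omega)g$. A pure function does not vanish at $yz$, so it does not vanish on $U$.
\endproof

\subsection{Hyperoperations with a flat curve}

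For the rest of this section $G$ is torsion and nilpotent. As a variety over $\bar k$ it is a product of copies of $\G_a$ and $\G_m$. So the ideal of an irreducible curve is generated by one function, which we call an {\em equation} of the curve.

\begin{lem}\label{factor}
Let $C,C'$ be irreducible curves, and let $\phi$ be a regular function on $C\times C'$ with $\phi(x,x')\neq0$ for all generic points $x$ of $C$ and $x'$ of $C'$. Then $\phi(x,x')=a(x)b(x')$ for some regular functions $a,b$.
\end{lem}

\proof No component of the zero set of $\phi$ dominates both factors. So for all but finitely many $x$, the divisor of $\phi(x,\cdot)$ on the smooth projective model of $C'$ is supported in a fixed finite set. After discarding finitely many more $x$, its multiplicities are constant. The remaining functions $\phi(x,\cdot)$ are therefore proportional.
\endproof

\begin{lem}\label{flat}
If $Y$ is flat, then $Y\star Z=Y\circ Z$ for every prime set $Z$.
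\end{lem}

\proof Let $H=L_Y^0$. If $Z$ is finite we apply Lemma \ref{coset}, and if $Z$ is a finite union of cosets of $H$ we apply \eqref{absorb}. Otherwise every component of $Z$ dominates $G/H$. Let $V\in Y\star Z$. By Lemma \ref{coset} the components of $V$ dominate $G/H$ too. Thus $YZ$ and $Y^{-1}V$ are dense, which gives $V\in Y\circ Z$ when $V=G$ or $Z=G$.

Let $V$ and $Z$ be curves, and suppose that $V\notin Y\circ Z$. Put $D=V_1$. For any $i,j$, a generic point of $D$ can be written as $yz$, with $z$ generic on $Z_j$ and $y\in Y_i(\Omega)$. By assumption $y$ is not generic, so it is a $\bar k$-point $c_{ij}$ of $Y_i$, and $D=c_{ij}Z_j$. Moreover $hv\notin D(\Omega)$ for all generic points $h$ of $H$ and $v$ of $D$. Otherwise $hv=(hc_{11})(c_{11}^{-1}v)$ would be generic on $D$, and would be a product of generic points of $Y$ and $Z$.

Let $S$ be the left stabilizer of $D$. The elements $c_{i1}c_{1j}^{-1}=(c_{i1}c_{11}^{-1})(c_{11}c_{1j}^{-1})$ lie in the group $SH$, and generate a finite subgroup $\Sigma$ of it. Let $F$ be an equation of $D$ and put $f(g)=\prod_{s\in\Sigma}F(sg)$. Since $\Sigma\subset SH$, we have $f(hv)\neq0$ for generic $h$ and $v$. By Lemma \ref{factor}, $f(hv)=\alpha(h)\beta(v)$ on $H\times D$. Now $f$ is left $\Sigma$-invariant and $H$ is central. So for $y\in Y_i$ and $z\in Z_j$,
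$$
f(yz)=f\big((yc_{i1}^{-1})(c_{i1}c_{1j}^{-1})(c_{1j}z)\big)=\alpha(yc_{i1}^{-1})\,\beta(c_{1j}z).
$$
Thus $f$ is pure and vanishes on $D$, which contradicts $V\in Y\star Z$.
\endproof

\subsection{Pure functions and projective planes}

In what follows, a {\em coset} means a coset of a connected subgroup of dimension one. An irreducible curve which is not a coset has finite left and right stabilizers. We write $f_g(x)=f(gx)$.

\begin{lem}\label{rigid}
Let $Y,Z$ be wide, let $f$ be pure for $(Y,Z)$, and let $D$ be a component of its zero set, with equation $F$. Then $Y$ and $Z$ are curves, and none of their components is a coset. For all $i,j$ the function $F$ is pure for $(Y_i,Z_j)$, and there are $y_0\in Y_i$, $z_0\in Z_j$ with
$$
D=y_0Z_j=Y_iz_0 .
$$
\end{lem}

\proof By Theorem \ref{generic}, $Y$ and $Z$ are curves. Let $H$ be any connected subgroup of dimension one. Some $Y_i$ and some $Z_j$ dominate $G/H$, so each coset of $H$ contains a product of generic points of $Y$ and $Z$. Hence $f$ vanishes on no coset. We next prove the following statement.\vspace{.05in}

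$(*)$~{\em Let $Y'$ be a curve whose components are not all cosets of one subgroup. Let $\phi$ be pure for $(Y',Z_j)$. If $\phi$ has a zero and vanishes on no coset, then it vanishes on $Y'z$ for some $z\in Z_j$.}\vspace{.05in}

Let $E$ be the finite-dimensional span of the $\phi_g$. Evaluation defines a map $\iota:G\to\P(E^*)$, equivariant for left translations. The stabilizer of $\iota(e)$ preserves the zero set of $\phi$ on the right, so it is finite. Hence $\iota$ is a finite map onto an orbit $O$ of dimension two. For $y\in Y'$, the restrictions of the $\phi_y$ to $Z_j$ are all multiples of one of them, say $\phi_{y_1}$. The hyperplane $\phi_{y_1}=0$ meets the projective curve $\overline{\iota(Z_j)}$ at a point $q$. Then all the $\phi_y$ vanish at $q$, \ie $Y'q$ lies in the hyperplane $\phi=0$. This hyperplane does not contain $Gq$, since the $\phi_g$ span $E$.

Suppose that $q\notin O$. Then $Gq$ lies in the boundary of $O$ and is not a point, so it has dimension one, and $Y'q$ is finite. The components of $Y'$ are then cosets of the identity component of the stabilizer of $q$, contrary to the hypothesis. So $q\in O$. As $\iota(Z_j)$ is closed in $O$, we get $q=\iota(z)$ with $z\in Z_j$, and $(*)$ follows.

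Applying $(*)$ to $f$ and $Y$, we see that no $Y_i$ is a coset. By symmetry no $Z_j$ is. Since $F$ divides $f$, Lemma \ref{factor} shows that $F$ is pure for $(Y_i,Z_j)$. Applying $(*)$ to $F$ and $Y_i$ we get $D=Y_iz_0$, and by symmetry $D=y_0Z_j$.
\endproof

\begin{prop}\label{plane}
If $G$ is not planar, then $Y\star Z=G(\kras)$ for all wide $Y,Z$.
\end{prop}

\proof The set $YZ$ is dense, since $Y$ and $Z$ are not flat. Suppose that a pure function has a zero. We keep the notation of Lemma \ref{rigid}, with $i=j=1$, and we show that $G$ is planar. Let $E$ be the span of the $F_g$.

An element $B\in E$ which vanishes on $D$ is a scalar multiple of $F$. To see this, embed $G$ in a normal projective surface to which the left action extends, for instance the normalization of the closure of $G\subset\GL_n\subset\P^{n^2}$. Each boundary divisor is stable under the connected group $G$, so all the $F_g$ have the same order along it. Thus $B/F$ has no pole on this surface, and it is constant.

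Since $F$ is pure for $(Y_1,Z_1)$ and $D=y_0Z_1$, the functions $F_g$ with $g\in Y_1y_0^{-1}$ have proportional restrictions to $D$. By the previous paragraph they span a space of dimension at most two. The map $G\to\P(E)$, $g\mapsto[F_g]$, has finite fibers and is equivariant for right translations. So it sends each right translate of $Y_1$ onto a dense subset of a line. Let $\Pi$ be the closure of its image, an irreducible surface. The curves $Y_1y^{-1}$, for $y\in Y_1$, pass through $e$, and their union is dense because $Y_1$ is not a coset. Hence $\Pi$ is a cone with vertex $[F]$. By equivariance it is a cone with vertex at every point of a dense orbit, so it is a linear subspace. As $\Pi$ spans $\P(E)$, we get $\dim E=3$.

The orbit of $[F]$ is dense in the plane $\P(E)$. The orbit of evaluation at $e$ is dense in the dual plane, since the right stabilizer of $D$ is finite.

It remains to descend this action to $k$. By Lemma \ref{rigid} all the $Z_j$ are left translates of $D$, hence so is $\sigma D$ for $\sigma\in\Gamma$. An invertible regular function on a connected group is a scalar multiple of a character (\cite{Rosenlicht}, Theorem 3). Therefore $\sigma E=\chi_\sigma E$ for a character $\chi_\sigma$, which is unique since $E$ has finite dimension. By uniqueness, $B\mapsto\chi_\sigma^{-1}\sigma(B)$ is a continuous semilinear action of $\Gamma$ on $E$. It defines a $k$-structure on $E$. It is compatible with translations up to scalars, so the action of $G$ on $\P(E)$ is defined over $k$.
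\endproof

The converse uses the curves $\{g\mid gP\in\ell\}$, where $P$ is a point and $\ell$ a line. For commutative groups, these are the sets from which the Sidon sets of \cite{EM} are obtained.

\begin{prop}\label{planarfail}
If $G$ is planar and $k\neq\bar k$, then $\star$ is not associative.
\end{prop}

\proof We first choose a rational point $P$ and a rational line $\ell$ in the dense orbits, in such a way that $P\in\ell$ if $G$ is not commutative. If $k$ is infinite this is possible because the rational flags are dense. If $k$ is finite, both orbits have rational points by Lang's theorem, which settles the commutative case. A non-commutative $G$ is unipotent, and it fixes a rational flag $P_0\in\ell_0$. Its orbits on affine varieties are closed, so the dense orbits consist of all points off $\ell_0$ and all lines missing $P_0$. They clearly contain a rational flag.

Over $\bar k$ the image of $G$ lies in a Borel subgroup of $\PGL_3$, so the action lifts to $\GL_3$. Let $D$ be the zero set of $g\mapsto\langle\ell,gP\rangle$. The line $\ell$ is not $G$-stable, so it meets the dense orbit, and $D$ is a non-empty $\Gamma$-stable curve. It contains no coset $Hg$, for $H$ would then stabilize $\ell$. By our choice of $P$ and $\ell$, it contains a central element $d$. Put $f(g)=\langle\ell,d^{-1}gP\rangle$. Let $\beta$ be a non-zero linear form on the vector plane $\ell$ which kills $dP$. For $y\in D$ the form $\langle\ell,yd^{-1}\,\cdot\,\rangle$ kills $dP$, so its restriction to $\ell$ is $a(y)\beta$. Hence
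$$
f(yz)=a(y)\,\beta(zP)\qquad\forall y,z\in D .
$$
Both factors have finitely many zeros, since $\ell$ and $P$ have finite stabilizers. Let $Z$ be a prime curve in $D$. Then $Z$ is wide, and $f$ is pure for $(Z,Z)$ and has zeros.

The field $k$ is perfect of positive characteristic and is not algebraically closed. By the Artin--Schreier theorem it has extensions of unbounded degree, so every curve has points of arbitrarily large degree. Choose $w$ with $f(w^{-1})=0$ and with $W=\Gamma w$ large. Then $W^{-1}\notin Z\star Z$, so $e\notin W\star(Z\star Z)$ by Lemma \ref{coset}. The prime set $U=\Gamma(wZ_1)$ belongs to $W\circ Z$ and is wide. The number $n$ of its components tends to infinity with $|W|$, because the $Z_j$ have finite stabilizers. We show that $e\in U\star Z$ for $n$ large, which will finish the proof.

Suppose that a function $f'(uz)=a'(u)b'(z)$, pure for $(U,Z)$, has a zero. By Lemma \ref{rigid} it vanishes on $U_1z$ for some $z\in Z_1$. Then $b'(z)=0$, so $f'$ vanishes on the $n$ distinct curves $U_iz$. Let $S$ be the finite left stabilizer of $Z_1$. If $n>|S|$, we can number the components so that $U_1\not\subset U_2S$. By Lemma \ref{rigid}, each $U_iz$ is equal to $uZ_1$ with $u\in U_1$, and also to $u'Z_1$ with $u'\in U_2$. So $U_1\cap U_2S$ has at least $n$ points. But translations preserve degrees in a matrix embedding of $G$. By B\'ezout's theorem the cardinality of this finite set is bounded independently of $w$, which is a contradiction for $n$ large.
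\endproof

\section{Group schemes over $\Z$}\label{integers}

In this section we return to the setting of \cite{CC}. Let $\mathcal G$ be an affine group scheme of finite type over $\Z$. The product of two elements of $\mathcal G(\kras)$ is empty unless they lie over the same point of $\Spec\Z$. On each fiber it is the hyperoperation of $\mathcal G_\Q$ or $\mathcal G_{\F_p}$ (\cite{CC}, Lemma 6.2 and \cite{Jun1}, Remark 3.6).

\begin{cor}
$(1)$~Let $\mathcal G$ be a Chevalley group scheme, \ie a split reductive group over $\Z$, of dimension greater than one. Then $\star$ is neither associative nor reversible on any fiber of $\mathcal G(\kras)\to\Spec\Z$.\vspace{.05in}

$(2)$~For $\mathcal G=\G_a^2$, the hyperaddition is associative on the fiber over $2$, and on no other fiber.
\end{cor}

\proof We apply Theorems \ref{hypergroup} and \ref{main}. In (1), either the dimension is at least three or $\mathcal G=\G_m^2$. This torus is not tame over $\Q$. Over $\F_p$ it is planar, being the diagonal torus of $\PGL_3$.

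In (2), the group is not tame over $\Q$. For $p$ odd it is planar, through $(x,y)\mapsto1+xN+(y+x^2/2)N^2$, where $N$ is a nilpotent Jordan block of size three. Let $p=2$. A homomorphism $\G_a^2\to\PGL_3$ can be conjugated into the upper unitriangular matrices $(n_{ij})$. All squares in its image are trivial, so $n_{12}n_{23}=0$, and one of the two functions $n_{12},n_{23}$ vanishes identically. If $n_{23}=0$, the rational function $x_2/x_3$ on $\P^2$ is invariant, and there is no dense orbit on points. Dually, if $n_{12}=0$ there is no dense orbit on lines. So $\G_a^2$ is not planar over $\F_2$.
\endproof

\begin{rem}\label{open}{\rm
Theorem \ref{main} assumes connectedness only in dimension two. For a disconnected group, associativity on $G^0(\kras)$ is necessary. By \eqref{transl} it is also sufficient when $k$ is separably closed. The classification is thus complete for all affine algebraic groups in characteristic zero. The only groups for which we have not decided associativity are the disconnected groups of dimension two, over a field which is not separably closed, whose identity component is torsion and not planar.}
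\end{rem}

\begin{thebibliography}{99}

\bibitem{Berkovich} V.~Berkovich, {\em Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs 33, American Mathematical Society, 1990.

\bibitem{Borel} A.~Borel, {\em Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Brion} M.~Brion, {\em On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015), 135--153.

\bibitem{CC} A.~Connes, C.~Consani, {\em From monoids to hyperstructures: in search of an absolute arithmetic}, in Casimir Force, Casimir Operators and the Riemann Hypothesis, de Gruyter, 2010, 147--198; arXiv:1006.4810.

\bibitem{EM} S.~Eberhard, F.~Manners, {\em The apparent structure of dense Sidon sets}, arXiv:2107.05744.

\bibitem{FFK} A.~Forey, J.~Fres\'an, E.~Kowalski, {\em Sidon sets in algebraic geometry}, arXiv:2301.12878.

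\bibitem{Jun1} J.~Jun, {\em Hyperstructures of affine algebraic group schemes}, J. Number Theory 167 (2016), 336--352; arXiv:1510.02979.

\bibitem{Jun2} J.~Jun, {\em Geometry of hyperfields}, J. Algebra 569 (2021), 220--257; arXiv:1707.09348.

\bibitem{Krasner} M.~Krasner, {\em A class of hyperrings and hyperfields}, Internat. J. Math. Math. Sci. 6 (1983), 307--311.

\bibitem{Rosenlicht} M.~Rosenlicht, {\em Toroidal algebraic groups}, Proc. Amer. Math. Soc. 12 (1961), 984--988.

\bibitem{Stacks} The Stacks Project Authors, {\em The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
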